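\documentclass[11pt,a4paper,fleqn]{article}

\usepackage{amsmath,amssymb,amsthm,enumerate,cite}
\usepackage[margin=24mm]{geometry}

\newcommand{\p}{\partial}
\newcommand{\vk}{\varkappa}
\newcommand{\ve}{\varepsilon}
\newcommand{\Geq}{G^{\rm equiv}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{notion}{Notion}
\newtheorem{corollary}{Corollary}

\begin{document}
\begin{center}
{\LARGE\bf A Short Proof of the Group Classification\\[.5ex]
of Nonlinear Diffusion-Convection Equations\\[1.5ex]}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short self-contained proof of the Popovych--Ivanova classification of Lie symmetries
of the nonlinear equations $f(x)u_t=(D(u)u_x)_x+K(u)u_x$.
It rests on one rigidity statement: apart from the Burgers equation, either an explicit change of the
independent variables removes the convection term, or all symmetry operators are affine.
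The 36 cases of the classification are then read off from three linear relations with constant parameters.
Power and exponential diffusivities are covered by the same calculation.
\end{abstract}

\section{Introduction}

Group classification singles out those members of a family of models that have more symmetry than the rest.
A classification list is easy to test, since each operator in it can be substituted into the invariance criterion.
The hard part is to show that nothing is missing.

Here we deal with this question for the class
\begin{equation}\label{maineq}
f(x)u_t=(D(u)u_x)_x+K(u)u_x .
\end{equation}
The functions $f$, $D$, $K$ are smooth on open intervals, $fD$ vanishes nowhere, and the equation is nonlinear,
that is, $D$ and $K$ are not both constant.

The subclass $f=1$, $K=0$ was classified by L.V.~Ovsiannikov (1959, \cite{Ovs}).
Equations with $f=1$ and $K\ne0$ were studied by A.~Oron and P.~Rosenau (1986, \cite{OR})
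and by M.P.~Edwards (1994, \cite{Edw}).
The classification of the whole class~\eqref{maineq} is due to R.O.~Popovych and N.M.~Ivanova
(2003, \cite[Theorem~3]{PI}).
It was later extended to convection coefficients that also depend on~$x$~\cite{IS,IPS1}.

The proof in~\cite{PI}, like the one sketched in~\cite{IPS1}, uses the method now called furcate
splitting~\cite{NP,OBP}. It first lists the possible forms of the coefficients and then solves the determining
equations for each of them. Besides the branch of arbitrary~$D$, this produces five forms of~$K$ for $D=e^u$,
five for $D=u^\mu$ and four for $D=1$. Four of these fourteen branches are split again with respect to~$f$,
and a large part of the compatibility analysis is left to the reader.

Our goal is a proof that avoids this enumeration and is short enough to be given in full.
We determine the shape of the symmetry operators \emph{before} solving for~$K$ (Lemma~\ref{lem_rigid}).
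After that, only affine operators and the convection-free equation remain to be considered.
The only result taken from the literature is Lie's infinitesimal criterion with the prolongation
formula~\cite[Chapter~2]{Olver}.

Several ingredients are borrowed.
The list itself, the determining equations and the changes of variables that we use all appear in~\cite{PI},
where the changes that remove convection serve to relate cases already found.
Removal of a multiple of~$D$ from~$K$ is built into the extended equivalence group of~\cite{IPS1}.
Transforming a class before classifying it is the idea of the mapping method~\cite{VPS,OP}.
Regular and singular subclasses are separated for other equations in~\cite{OBP,Vin},
and exponential cases are treated as limits of power ones in~\cite{IPS2}.
The dimension of our space~$W$ is a variant of the counting parameter of furcate splitting.
What we add is the rigidity lemma, its direct proof and the resulting derivation of the list.

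Section~\ref{sec_equiv} introduces equivalence and removable convection.
The determining equations and the theorem are given in Section~\ref{sec_res},
and the theorem is proved in Section~\ref{sec_proof}.
Two consequences for equivalence transformations follow in Section~\ref{sec_add}.

\section{Equivalence and removable convection}\label{sec_equiv}

Class~\eqref{maineq} is preserved by the group $\Geq$ of transformations
\begin{equation}\label{group}
\begin{split}
&\tilde t=\delta_1t+\delta_4,\quad \tilde x=\delta_2x+\delta_5,\quad \tilde u=\delta_3u+\delta_6,\\
&\tilde f=\delta_0\delta_1\delta_2^{-2}f,\quad \tilde D=\delta_0D,\quad \tilde K=\delta_0\delta_2^{-1}K,
\qquad \delta_0\delta_1\delta_2\delta_3\ne0 .
\end{split}
\end{equation}
It multiplies $f$, $D$ and $K$ by independent nonzero constants, so we normalize such factors without comment.
If $f=1$, the Galilean boost $\tilde x=x+ct$ turns the coefficient $K+c$ into~$K$.
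Following the convention of~\cite{PI}, we call two equations \emph{equivalent} if they are related by~$\Geq$
and, when $f$ is constant, by a boost.
To obtain the list for $\Geq$ alone, one undoes the boost: in each listed equation with $f=1$, replace $K$ by $K+c$,
and in its operators replace $x$ by $x+ct$ and $\p_t$ by $\p_t-c\p_x$.

\begin{notion}
The convection in~\eqref{maineq} is called removable if $K=\ve D+\vk$ with constants $\ve$, $\vk$,
and the function $v=\vk/f$ satisfies $v_{xx}=\ve v_x=0$.
\end{notion}

If $K=\ve D+\vk$, then $D$ is nonconstant by nonlinearity, so $\ve$ and $\vk$ are unique.
If $v$ is constant, then either $\vk=0$, or $f$ is constant and a boost gives $\vk=0$.
Thus there are three types of removable convection, each preserved by equivalence.
\begin{enumerate}[(a)]\itemsep=0ex
\item $\ve=0$ and $v_x=0$. Up to equivalence, $K=0$.
\item $\ve\ne0$ and $v_x=0$. Up to equivalence, $K=D$. In the variable $y=e^{-x}$ the equation becomes
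$y^{-2}fu_t=(Du_y)_y$.
\item $\ve=0$ and $v_x$ is a nonzero constant. Up to equivalence, $K=1$ and $f=x^{-1}$.
In the variables $\tilde t=e^t$, $\tilde x=e^tx$ the equation becomes
$\tilde x^{-1}u_{\tilde t}=(Du_{\tilde x})_{\tilde x}$.
\end{enumerate}

\section{Results of classification}\label{sec_res}

Let $A^{\max}$ be the algebra of all Lie symmetry operators $Q=\tau\p_t+\xi\p_x+\eta\p_u$ of~\eqref{maineq}
on a product of intervals in $t$, $x$ and~$u$.%
\footnote{Boosts and the change in~(c) distort $(t,x)$-rectangles. This is harmless.
For $f=1$ and $f=x^{-1}$ the bases found below are the same on every rectangle,
so they are also bases on any connected $(t,x)$-domain.}
Put $\phi=f_x/f$. Lie's criterion requires that
\[
f_x\xi u_t+f\eta^t=D\eta^{xx}+(2D_uu_x+K)\eta^x+\eta(D_uu_{xx}+D_{uu}u_x^2+K_uu_x)
\]
hold identically once $u_t$ is eliminated by~\eqref{maineq}.
Here $\eta^t$, $\eta^x$, $\eta^{xx}$ are the coefficients of the prolonged operator.
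The terms with $u_{tx}$ give $\tau_x=\tau_u=0$, and then those with $u_xu_{xx}$ give $\xi_u=0$. Hence
\begin{gather*}
\eta^t=\eta_t+(\eta_u-\tau_t)u_t-\xi_tu_x,\qquad \eta^x=\eta_x+(\eta_u-\xi_x)u_x,\\
\eta^{xx}=\eta_{xx}+(2\eta_{xu}-\xi_{xx})u_x+\eta_{uu}u_x^2+(\eta_u-2\xi_x)u_{xx}.
\end{gather*}
The coefficients of $u_{xx}$, $1$ and $u_x$ now give, respectively,
\begin{gather}
\eta D_u=mD,\qquad\mbox{where}\quad m=m(t,x):=2\xi_x+\phi\xi-\tau_t,\label{d1}\\
\eta_{xx}D+\eta_xK=f\eta_t,\label{d2}\\
\eta K_u=(m-\xi_x)K+(\xi_{xx}-2m_x-2\eta_{xu})D-f\xi_t.\label{d3}
\end{gather}
In~\eqref{d3} we used $\eta_xD_u=m_xD$.
The coefficient of $u_x^2$ gives $D\eta_{uu}+(\eta D_u-mD)_u=0$, that is, $\eta_{uu}=0$.
So $Q$ is a symmetry if and only if $\tau=\tau(t)$, $\xi=\xi(t,x)$, $\eta$ is affine in~$u$,
and \eqref{d1}--\eqref{d3} hold.

We keep the case numbers 1.N, 2.N and 3.N of the three tables of~\cite{PI}.
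The last two of those tables merge into one if we put
\begin{gather*}
\sigma=0,\ \ w=u\ \ \mbox{in Cases 2.N},\qquad \sigma=1,\ \ w=\ln u\ \ \mbox{in Cases 3.N},\\
\p_w=u^\sigma\p_u,\qquad k=\mu+\sigma,\qquad n=3\mu+4\sigma .
\end{gather*}
We also write $y=e^{-x}$, $\p_y=-e^x\p_x$, $z=y+\gamma$ and
\begin{gather*}
S=\mu t\p_t-\p_w,\qquad R[x]=\alpha t\p_t+(k\beta x^2+\gamma_1x+\gamma_0)\p_x+\beta x\p_w,\\
F(x)=\exp\int\frac{\alpha-2\gamma_1-n\beta x}{k\beta x^2+\gamma_1x+\gamma_0}\,dx,
\end{gather*}
where $\alpha$, $\beta$, $\gamma_1$, $\gamma_0$ are constants and the denominator is not identically zero.

\begin{theorem}[Popovych and Ivanova]\label{th}
The extensions of $\langle\p_t\rangle$ in class~\eqref{maineq} are classified by Tables~\ref{tab1} and~\ref{tab2}
in the following sense.
\begin{enumerate}[\rm(i)]\itemsep=0ex
\item
Every equation~\eqref{maineq} is equivalent to a listed equation for which $\p_t$ and the listed operators
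form a basis of~$A^{\max}$.
\item
The listed operators are symmetries for all allowed values of the parameters.
Together with~$\p_t$ they form a basis of~$A^{\max}$ if and only if the equation is not equivalent
to one listed with more operators.
\item
The case in~{\rm(i)} is unique.
\end{enumerate}
\end{theorem}

\begin{table}[ht]\footnotesize\renewcommand{\arraystretch}{1.2}
\caption{Arbitrary $D(u)$.}\label{tab1}
\begin{center}
\begin{tabular}{|l|c|c|l|}
\hline
N&$K$&$f$&Operators other than $\p_t$\\
\hline
1.1&$\forall$&$\forall$&none\\
1.2a&$\forall$&$e^{\ve x}$&$\ve t\p_t+\p_x$\\
1.2b&$D$&$y^2e^{\gamma y}$&$\gamma t\p_t+\p_y$\\
1.2c&$D$&$y^2|z|^\lambda$&$(\lambda+2)t\p_t+z\p_y$\\
1.2d&$0$&$|x|^\lambda$&$(\lambda+2)t\p_t+x\p_x$\\
1.2e&$1$&$x^{-1}$&$e^{-t}(\p_t-x\p_x)$\\
1.3a&$0$&$1$&$\p_x,\ 2t\p_t+x\p_x$\\
1.3b&$D$&$y^2$&$\p_y,\ 2t\p_t+y\p_y$\\
\hline
\end{tabular}
\end{center}
\end{table}

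\begin{table}[ht]\footnotesize\renewcommand{\arraystretch}{1.2}
\caption{$D=e^{\mu w}$, that is, $D=e^{\mu u}$ (Cases 2.N) or $D=u^\mu$ (Cases 3.N).}\label{tab2}
\begin{center}
\begin{tabular}{|l|l|c|c|c|l|}
\hline
\multicolumn{2}{|c|}{N}&Condition&$K$&$f$&Operators other than $\p_t$\\
\hline
2.1&3.1&$\nu\ne\mu$&$e^{\nu w}$&$|x|^\lambda$&$((\lambda+2)(\mu-\nu)-\mu)t\p_t+(\mu-\nu)x\p_x+\p_w$\\
2.2&3.2&$\nu\ne0,\mu$&$e^{\nu w}$&$1$&$\p_x,\ (\mu-2\nu)t\p_t+(\mu-\nu)x\p_x+\p_w$\\
2.3&3.3&&$w$&$1$&$\p_x,\ \mu t\p_t+(\mu x-t)\p_x+\p_w$\\
\hline
2.4&3.4&&$\ve D$&$\forall$&$S$\\
2.5a&3.5a&&$0$&$F(x)$&$S,\ R[x]$\\
2.5b&3.5b&&$D$&$y^2F(y)$&$S,\ R[y]$\\
2.5c&3.5c&&$1$&$x^{-1}$&$e^{-t}(\p_t-x\p_x),\ \mu x\p_x+\p_w$\\
2.6a&3.6a&$n\ne0$&$0$&$1$&$S,\ \p_x,\ 2t\p_t+x\p_x$\\
2.6b&3.6b&$n\ne0$&$D$&$y^2$&$S,\ \p_y,\ 2t\p_t+y\p_y$\\
&3.6c&$\mu=-1$&$0$&$e^{\gamma x}$&$S,\ \gamma t\p_t+\p_x,\ 2t\p_t+x\p_x-\gamma x\p_w$\\
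&3.6d&$\mu=-1$&$D$&$y^2e^{\gamma y}$&$S,\ \gamma t\p_t+\p_y,\ 2t\p_t+y\p_y-\gamma y\p_w$\\
2.6d&3.6e&$kn\ne0$&$0$&$|x|^{-n/k}$&$S,\ (2-n/k)t\p_t+x\p_x,\ kx^2\p_x+x\p_w$\\
2.6c&3.6f&$kn\ne0$&$D$&$y^2|z|^{-n/k}$&$S,\ (2-n/k)t\p_t+z\p_y,\ kz^2\p_y+z\p_w$\\
&3.6g&$\mu=-3/2$&$1$&$x^{-1}$&$e^{-t}(\p_t-x\p_x),\ 3x\p_x-2\p_w,\ e^t(x^2\p_x-2x\p_w)$\\
&3.7a&$\mu=-4/3$&$0$&$1$&$S,\ \p_x,\ 2t\p_t+x\p_x,\ x^2\p_x-3x\p_w$\\
&3.7b&$\mu=-4/3$&$D$&$y^2$&$S,\ \p_y,\ 2t\p_t+y\p_y,\ y^2\p_y-3y\p_w$\\
\hline
&3.8&$\mu=0$&$u$&$1$&$\p_x,\ t\p_x-\p_u,\ 2t\p_t+x\p_x-u\p_u,$\\
&&&&&$t^2\p_t+tx\p_x-(tu+x)\p_u$\\
\hline
\end{tabular}
\end{center}
In both tables $\ve\in\{0,1\}$, $\lambda\ne0$ and $\gamma=\pm1$; in 2.6c and 3.6f the value $\gamma=0$ is also allowed.
We have $\mu\ne0$ in 2.3--2.6 and 3.4--3.7, $(\nu,\lambda)\ne(0,-1)$ in 2.1 and 3.1, and $(\mu,\nu)\ne(0,1)$ in 3.2.
In Cases~2.N, scaling~$u$ makes any one nonzero parameter among $\mu$, $\nu$ equal to~$1$.
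\end{table}

Up to notation and the choice of bases, these are the tables of~\cite{PI}.
We have only excluded $\nu=\mu$ from the first two rows of Table~\ref{tab2}, since those equations have $K=D$
and occur again in later rows. As in~\cite{PI}, the parameters within a case are not normalized further.

\section{Proof of Theorem~\ref{th}}\label{sec_proof}

Fix an equation. Let $W\subset\langle1,u\rangle$ be the span of all the functions $u\mapsto\eta(t,x,u)$,
where $Q$ runs through $A^{\max}$ and $(t,x)$ is arbitrary.

\begin{lemma}\label{lem_burgers}
If $\dim W=2$, then the equation is equivalent to the Burgers equation, whose algebra is that of Case~3.8.
\end{lemma}

\begin{proof}
By~\eqref{d1}, both $D_u/D$ and $uD_u/D$ are constant. Hence $D$ is constant and $m=0$.
By~\eqref{d3}, both $K_u$ and $uK_u$ lie in $\langle1,K\rangle$.
The first inclusion gives $K_u=Ce^{cu}$, where $C\ne0$ by nonlinearity.
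The second forces $c=0$, since otherwise $ue^{cu}\in\langle1,e^{cu}\rangle$.
So we may take $D=1$ and $K=u$.

The coefficient of $u^2$ in~\eqref{d2} gives $\eta_{xu}=0$, and \eqref{d3} becomes $\eta=-\xi_xu+\xi_{xx}-f\xi_t$.
Thus $\xi_{xx}=0$, and the rest of~\eqref{d2} reads
\[
f_x\xi_t=0,\qquad (f\xi_t)_{xx}=f^2\xi_{tt}.
\]
Since $W\ne\langle u\rangle$, some symmetry has $\xi_t\not\equiv0$.
As $\xi_t$ is affine in~$x$, it follows that $f$ is constant, say $f=1$.
The conditions are now $\xi\in\langle1,t,x,tx\rangle$, $\tau_t=2\xi_x$ and $\eta=-\xi_xu-\xi_t$.
\end{proof}

From now on $\dim W\le1$. After a shift of~$u$ we have $W\subset\langle u^\sigma\rangle$ with $\sigma\in\{0,1\}$,
so every symmetry has the form
\[
Q=\tau(t)\p_t+\xi(t,x)\p_x+a(t,x)\p_w .
\]
If $W\ne0$, then \eqref{d1} gives $D_w=\mu D$ and $m=\mu a$ for a constant~$\mu$, so we take $D=e^{\mu w}$.%
\footnote{For $\sigma=1$, a reflection makes $u$ positive unless the $u$-interval contains~$0$.
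In that event $\mu=0$, and the argument is unchanged with $K_w$ read as~$uK_u$.
A smooth nonconstant solution of the equation $uK_u=\nu K+{\rm const}$ met below is then $Cu^\nu+{\rm const}$
with a positive integer~$\nu$, and $e^{\nu w}$ is to be read as~$u^\nu$.}
If $W=0$, then $a=m=0$, and the formulas below hold with any~$\mu$ and no restriction on~$D$.
The determining equations become
\begin{gather}
2\xi_x+\phi\xi=\tau_t+\mu a,\label{e1}\\
a_{xx}D+a_xK=fa_t,\label{e2}\\
aK_w=(\mu a-\xi_x)K+(\xi_{xx}-2ka_x)D-f\xi_t.\label{e3}
\end{gather}
When $K=\ve D+\vk$, the function $D$ is nonconstant, so $\mu\ne0$ if $W\ne0$.
In this situation \eqref{e2} and~\eqref{e3} split with respect to $D$ and~$1$ into
\begin{gather}
a_{xx}+\ve a_x=0,\qquad \xi_{xx}-\ve\xi_x=2ka_x,\label{s1}\\
a_t=va_x,\qquad \xi_t=v(\mu a-\xi_x),\qquad\mbox{where}\quad v=\vk/f.\label{s2}
\end{gather}

\begin{lemma}[rigidity]\label{lem_rigid}
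If $\dim W\le1$ and the convection is not removable, then $a$, $\xi_x$ and $f\xi_t$ are constant for every symmetry.
\end{lemma}

\begin{proof}
Suppose first that $K\notin\langle1,D\rangle$. Then \eqref{e2} gives $a_x=0$, and hence $a_t=0$.
So the left side of~\eqref{e3} does not depend on $(t,x)$.
Reading~\eqref{e3} modulo $\langle1,D\rangle$, we see that $\xi_x$ is constant.
The term with~$D$ therefore vanishes, and $f\xi_t$ is constant as well.

Now let $K=\ve D+\vk$, scaled so that $\ve\in\{0,1\}$. Since the convection is not removable, $\vk\ne0$.
It suffices to prove that $\xi_t\equiv0$, for then \eqref{s2} gives in turn $\xi_x=\mu a$, $a_t=0$ and $a_x=0$.
Assume that $\xi_t\not\equiv0$. We show that the convection would be removable.

Let $\ve=0$. By~\eqref{s1}, $a$ is affine in~$x$.
If $a_x\not\equiv0$, then $v=a_t/a_x$ at a suitable time, so $v$ is affine.
If $a_x\equiv0$, then $\xi$ is affine in~$x$ and $\mu a-\xi_x$ depends only on~$t$,
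so $v=\xi_t/(\mu a-\xi_x)$ is again affine.

Let $\ve=1$. By~\eqref{s1}, $a=py+q$ and $\xi=ry^{-1}+s-kpy$, where $y=e^{-x}$ and $p,q,r,s$ depend only on~$t$.
Equations~\eqref{s2} take the form
\begin{equation}\label{rat}
p_ty+q_t=-vpy,\qquad r_ty^{-1}+s_t-kp_ty=v\,(-ry^{-1}+\mu q-\sigma py).
\end{equation}
The second one shows that $v$ is a rational function of~$y$.
So for each~$t$, \eqref{e1} and~\eqref{rat} are identities between rational functions,
and we may expand them at $y=0$.
If $v$ has order~$j$ there, then $\phi=yv_y/v=j+O(y)$, and the terms with $y^{-1}$ in~\eqref{e1} give $(j+2)r=0$.
If $j=-2$, the terms with $y^{-3}$ in~\eqref{rat} give $r=0$. Thus $r\equiv0$ for every~$j$.

If $p\equiv0$, then $\mu qv=s_t\not\equiv0$, so $v$ is constant.
Otherwise the first equation in~\eqref{rat} gives $v=c_0+c_1y^{-1}$ and $q_t=-c_1p$,
while the terms with $y^{-1}$ in the second give $c_1q=0$.
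Differentiating, we get $c_1^2p=0$. Hence $c_1=0$, and $v$ is again constant.
\end{proof}

It remains to read off the tables.

\medskip

\noindent{\bf Non-removable convection.}
By Lemma~\ref{lem_rigid}, $a$ is constant and $\xi=rx+s+gt$ with constants $r$, $s$, $g$,
where $g=0$ unless $f$ is constant. System \eqref{e1}--\eqref{e3} reduces to
\begin{equation}\label{aff}
(rx+s)\phi=\tau_t+\mu a-2r,\qquad aK_w=(\mu a-r)K-fg.
\end{equation}
In particular, $\tau_t$ is constant.

If $a=0$, then $rK=-fg$. For $r\ne0$ this would mean that $K=0$ or that $K$ and $f$ are both constant,
and such convection is removable. So $r=g=0$ and $s\phi=\tau_t$.
Thus the symmetries with $a=0$ are spanned by~$\p_t$ and, if $\phi$ is constant, by $\phi t\p_t+\p_x$.
For $W=0$ this gives Cases~1.1 and~1.2a.

For $W\ne0$ a basis is completed by one operator with $a=1$. Put $\nu=\mu-r$, so that $K_w=\nu K-fg$.
\begin{itemize}\itemsep=0ex
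\item
If $f$ is nonconstant, then $K=Ce^{\nu w}$, where $C\ne0$ and $\nu\ne\mu$ by non-removability.
So $r\ne0$. Translating~$x$ to make $s=0$, we get $f=|x|^\lambda$ and $\tau_t=(\lambda+2)r-\mu$.
These are Cases~2.1 and~3.1.
\item
If $f=1$, then $K$ is nonconstant and $K_{ww}=\nu K_w$. Up to a boost and a factor,
either $K=e^{\nu w}$ with $\nu\ne0,\mu$ and $g=0$, or $K=w$ with $\nu=0$ and $g=-1$.
These are Cases~2.2, 3.2 and 2.3, 3.3.
\end{itemize}
The further parameter values excluded in these cases are exactly those that give removable convection
or the Burgers equation.

\medskip

\noindent{\bf Removable convection of type (a).}
For $K=0$, equations~\eqref{s1} and~\eqref{s2} say that $a=\beta x+q$ and $\xi=k\beta x^2+\gamma_1x+\gamma_0$
with constant coefficients. By~\eqref{e1}, $\alpha:=\tau_t+\mu q$ is constant.
So $Q=R[x]-qS$ modulo~$\p_t$, and the only condition left is
\begin{equation}\label{dens}
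(k\beta x^2+\gamma_1x+\gamma_0)\phi=\alpha-2\gamma_1-n\beta x.
\end{equation}
Let $L$ be the space of its solutions $(\alpha,\beta,\gamma_1,\gamma_0)$,
and let $L_0$ be the subspace where $\beta=0$.
Clearly $L_0\ne0$ if and only if $f$ is proportional to $1$, to $e^{\gamma x}$ with $\gamma\ne0$,
or to $|x+\gamma|^\lambda$ with $\lambda\ne0$.
In the last case we translate~$x$ to make $\gamma=0$. For these three densities \eqref{dens} reads
\begin{equation}\label{three}
\begin{array}{lll}
f=1\colon&n\beta=0,&\alpha=2\gamma_1;\\[.5ex]
f=e^{\gamma x}\colon&k\beta=0,&\alpha=2\gamma_1+\gamma\gamma_0,\quad \gamma\gamma_1=-n\beta;\\[.5ex]
f=|x|^\lambda\colon&(k\lambda+n)\beta=0,\quad&\alpha=(\lambda+2)\gamma_1,\quad\gamma_0=0.
\end{array}
\end{equation}

If $W=0$, then $\beta=q=0$. We get Case~1.1 when $L_0=0$,
and Cases~1.3a, 1.2a and~1.2d from the three lines of~\eqref{three}.

If $W\ne0$, then $\dim A^{\max}=2+\dim L$.
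Since $4k-n=\mu\ne0$, the numbers $k$ and $n$ do not vanish together,
so a nonzero element of~$L$ has $\xi\not\equiv0$.
Hence $\dim L=0$ gives Cases~2.4, 3.4, and $\dim L=1$ gives $f=F$, that is, Cases~2.5a, 3.5a.
If $\dim L\ge2$, then $L_0\ne0$, and \eqref{three} applies.
Its first line gives Cases~2.6a, 3.6a for $n\ne0$ and Case~3.7a for $n=0$.
The second line has two independent solutions exactly when $k=0$ (Case~3.6c),
and the third exactly when $k\lambda+n=0$ (Cases~2.6d, 3.6e).

\medskip

\noindent{\bf Removable convection of types (b) and (c).}
Here we transport the result just obtained by the changes of variables from Section~\ref{sec_equiv}.

For type~(b), replace $x$ by~$y$ and multiply the density by~$y^2$.
Translations of~$y$ do not belong to~$\Geq$, so the shift in $|y+\gamma|^\lambda$ must be retained.
Translations of~$x$ rescale~$y$ and reduce a nonzero~$\gamma$ to~$\pm1$.
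This gives Case~1.1 and all the rows with $K=D$, together with the version of 1.2c with $\gamma=0$,
which falls under~1.2a.

For type~(c), use the last line of~\eqref{three} with $\lambda=-1$.
It allows $\beta\ne0$ only when $n=k$, that is, for $D=u^{-3/2}$.
The operators $\p_t$, $t\p_t+x\p_x$, $S$ and $kx^2\p_x+x\p_w$ of the transformed equation pull back to
\[
e^{-t}(\p_t-x\p_x),\qquad \p_t,\qquad \mu\p_t-(\mu x\p_x+\p_w),\qquad e^t(kx^2\p_x+x\p_w).
\]
This gives Cases~1.2e, 2.5c, 3.5c and~3.6g, and (i) is proved.

Each listed operator solves the determining equations for all allowed values of the parameters,
as \eqref{aff}--\eqref{three} and the proof of Lemma~\ref{lem_burgers} show.
Since $\dim A^{\max}$ is invariant under equivalence, (ii) follows from~(i).

\medskip

\noindent{\bf Inequivalence.}
Equivalences act affinely on~$u$. So the space~$W$ separates four families:
Cases~1.N ($W=0$), Cases~2.N ($W=\langle1\rangle$), Cases~3.1--3.7 ($W=\langle u\rangle$) and Case~3.8.
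Within a family, any two cases differ in $\dim A^{\max}$ or in one of the following invariant properties:
\begin{itemize}\itemsep=0ex
\item whether $\phi$ is constant, which separates 1.2a from 1.2b--1.2e;
\item whether $K_{ww}=0$, which separates 2.2 from 2.3 and 3.2 from 3.3;
\item whether the convection is removable, and of which type;
\item whether $f(x)$ for $K=0$, or $y^{-2}f$ as a function of~$y$ for $K=D$,
is a constant, an exponential or a shifted power.
\end{itemize}
The last property is invariant for $K=D$ because an equivalence between two such equations has $\delta_2=1$
and so only rescales~$y$. This proves (iii) and the theorem.\qed

\section{Additional equivalence transformations}\label{sec_add}

The theorem quickly yields two other statements of~\cite{PI}. Neither was used above.

\begin{corollary}
If $\dim A^{\max}\ge4$, then a point transformation maps the equation to an equation~\eqref{maineq} with $f=1$.
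\end{corollary}

\begin{proof}
The Burgers equation already has $f=1$. In the other cases we remove the convection and translate the space variable.
The density is then $1$, or $e^{\gamma x}$ with $D=u^{-1}$, or $|x|^{-n/k}$.
For the second, take $\tilde u=e^{\gamma x}u$.
For the third, write the equation as $fu_t=k^{-1}(e^{kw})_{xx}$ and take $\tilde x=-1/x$, $\tilde w=w-k^{-1}\ln|x|$.
Then $(e^{kw})_{xx}=|x|^{-3}(e^{k\tilde w})_{\tilde x\tilde x}$ and $u_t=|x|^{\sigma/k}\tilde u_t$,
and the powers of $|x|$ cancel because $n=3k+\sigma$.
\end{proof}

\begin{corollary}
The intersection of all the algebras $A^{\max}$ is $\langle\p_t\rangle$,
and \eqref{group} is the whole equivalence group of class~\eqref{maineq}.
\end{corollary}

\begin{proof}
An equation with non-removable convection and $f=e^{x^2}$ has $A^{\max}=\langle\p_t\rangle$,
which proves the first claim.

Let $(\tilde t,\tilde x,\tilde u)=(T,X,U)$ be a point transformation, independent of $f$, $D$, $K$,
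that permutes the equations of the class.
The coefficient of $\tilde u_{\tilde t\tilde t}$ in a transformed equation is a nonzero multiple of $(T_x+T_uu_x)^2$,
so $T=T(t)$.
The coefficient of $\tilde u_{\tilde x\tilde x}$ then gives $T_t\tilde D/\tilde f=(X_x+X_uu_x)^2D/f$, so $X_u=0$.
The transformation preserves $\langle\p_t\rangle$, and it permutes the common solutions of all the equations,
which are the constants. Hence $T_t=\delta_1$ is constant, $X=X(x)$ and $U=U(u)$.
Separation of variables gives $\tilde D=\delta_0D$ and $\tilde f=\delta_0\delta_1X_x^{-2}f$,
and the transformed equation reads
\[
fU_uu_t=X_x\bigl(X_x^{-1}DU_uu_x\bigr)_x+\delta_0^{-1}X_x\tilde KU_uu_x .
\]
Comparison with~\eqref{maineq} yields $U_{uu}=0$ and $\delta_0^{-1}\tilde K=X_x^{-1}K+X_x^{-2}X_{xx}D$.
Taking $D$ and $K$ linearly independent, we conclude that $X_x$ is constant.
\end{proof}

\section{Conclusion}

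We have proved the classification of~\cite{PI}, including maximality of the algebras and inequivalence of the cases
under the equivalence group. The proof also accounts for the structure of the list.
Every case with a non-affine symmetry is the Burgers equation or a convection-free equation,
possibly written in other independent variables.
The special exponents $\mu=-4/3$, $-1$ and $-3/2$ are the roots of $n=0$, $k=0$ and $n=k$,
and all three come from the single relation~\eqref{dens}.
The description of all point transformations between pairs of equations~\eqref{maineq} is a separate problem,
which we have not considered.

\end{document}
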